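\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dec}{\mathit{dec}}

\begin{document}

\title{Synthesizing Concealed Correlation\\ against Larger Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Synthesizing Concealed Correlation}
\institute{}
\maketitle

\begin{abstract}
The equilibria of a repeated game between finite automata depend on how hard a deviating player can be punished. For two players of comparable size, the limit is the minmax value of the stage game. Several punishers might do better by correlating their actions, although they choose their automata independently and all actions are public. In this paper, we determine when they can. In every game in which correlation helps at all, a team holds all $M$-state automata strictly below the minmax as soon as one member has $M^{1/\gamma}$ states, for any fixed $\gamma$, and the others have $(\log M)^3$. This includes the case where all automata have the same size. Together with a bound of Bavly and Peretz, it follows that the minmax is the correct punishment level exactly when the punished automaton is superpolynomially larger than each of the others. We also show that the rate in that bound is optimal. Our punishments are ultimately periodic words (lassos), of which one team member stores a small secret part.
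\end{abstract}

\section{Introduction}

The purpose of a folk theorem is to describe the equilibrium payoffs of a repeated game. Its central quantity is the \emph{individually rational level} of a player, the lowest payoff to which the other players can hold it. For unrestricted strategies this level is the minmax value of the stage game, in which the others randomize independently. Ben-Porath~\cite{BP93} showed that the same is asymptotically true for two players who use finite automata, provided that neither automaton is exponentially larger than the other.

For three or more players, the level has been a long-standing gap in the theory of games with automata~\cite{Ney97,BN14,BP19}. The difficulty is that the punishers may use the public history to correlate their actions in a way that their opponent cannot follow. This is known to be possible if one of them is stronger than the opponent~\cite{BN14}. It is known to be impossible if the opponent is superpolynomially larger than all of them~\cite{BP19}. To the best of our knowledge, the range in between has remained open, including its most basic case: can a player whose automaton is as large as everybody else's defend its minmax?

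In this paper, we show that it cannot, in any game in which correlation lowers the minmax. Our construction has parallels with the view of bounded behavior that Dimitrova, Finkbeiner and Torfah~\cite{DFT19} developed for reactive synthesis. Finite-state players produce lassos. A system can use a lasso of its environment by storing the loop, which takes exponentially many states. A guarantee that fails on some lassos may still hold for most of them. In our setting, lassos appear on both sides of the game. A team member hardwires a random lasso, which costs only as many states as the lasso is long. A second member stores a small secret part of it. The opponent has room for much more than this part, but not for the whole loop, and it learns too late which part it should have kept.

As an example, consider two agents who try to meet at one of two places, and a guard who visits one of these places in each stage. The guard's payoff is $0$ if the agents meet where it is not, and $1$ otherwise. Independent agents can hold the guard to $3/4$, and agents with a common secret coin can hold it to $1/2$.

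Let the first agent play $n$ groups of $r$ coin tosses taken from its lasso. The second agent secretly remembers one toss from each group, using $2^n$ states. Afterwards it spells out, with its own actions, which position it chose in the first group. The first agent looks up this toss in its lasso, and both go to the corresponding place. They continue in the same way with the other groups. A guard with $2^{\gamma n}$ states has kept only about $\gamma$ bits per group. If $r$ is much larger than $\gamma$, it knows almost nothing about the chosen toss. In all other stages the agents appear to toss independent coins, so the exchange costs them nothing.

We turn this example into a construction for all games and any number of players (Theorem~\ref{thm:main}). The construction also covers games whose optimal punishments are pure, so that every message has a price. We obtain an exact criterion for the individually rational level to converge to the minmax (Theorem~\ref{thm:iff}). We then let the second agent store an approximation of the loop instead of a sample, and show that this attains the rate of the known bound (Theorem~\ref{thm:rate}). We do not determine the numerical value of the level when it lies below the minmax.

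Section~2 discusses earlier work, and Section~3 fixes the model. Section~4 constructs the punishments, and Section~5 shows their limits and derives the criterion. Section~6 treats approximate correlation, and Section~7 concludes.

\section{Related Work}

The two-player case has been studied in depth. Ben-Porath~\cite{BP93} observed that a long random periodic sequence is as good as fresh randomness against a small automaton. Our Lemma~\ref{lem:lasso} is a quantitative form of his argument. Lehrer~\cite{Leh88} proved a corresponding result for bounded recall, and Neyman and Spencer~\cite{NS10} located the size at which one automaton can predict another. Neyman~\cite{Ney97} surveys the area and its open problems.

For more players, Bavly and Neyman~\cite{BN14} showed that strong players can orchestrate a correlation among weak ones and conceal it from an opponent of intermediate strength. In our setting the opponent is the strongest player. The closest result to ours is due to Peretz~\cite{Per13}. He showed that two players with bounded recall can correlate against a third, even one with the same recall, so that in some games the individually rational level falls below the minmax. An observer with bounded recall sees only a window of recent actions. An automaton chooses what to remember and may keep it forever, so that result does not apply to automata. Bavly and Peretz~\cite{BP19} proved that the possible correlation vanishes as the opponent's memory grows relative to that of the punishers, both for recall and for automata. Theorem~\ref{thm:defense} is their result in the form that we need. We include a proof for completeness.

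Correlation can also be concealed by imperfect monitoring~\cite{GT07} or under cryptographic assumptions~\cite{Gos98}. We use neither. The idea of keeping a secret sample of a long public string and naming the sample later comes from the bounded-storage model of Maurer~\cite{Mau92} and the key agreement of Cachin and Maurer~\cite{CM97}. There, the parties have fresh randomness and communicate for free. Here, they are deterministic once their automata are drawn, and every message is an action that affects the payoff. To send messages cheaply we use the syndrome coding known from steganography~\cite{Cra98}.

In reactive synthesis, environments with a bounded number of states were studied in~\cite{KLVY11}, and environments that produce bounded lassos in~\cite{DFT19}. The latter work relates the two notions and proves matching exponential bounds for automata that follow a lasso. Both works concern one system and one environment.

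\section{Preliminaries}

We first introduce the games, the automata, and the facts about entropy that we use. We write $\log$ for the binary logarithm and $\ln$ for the natural one.

\paragraph{Games.}
A game $G$ has a \emph{team} with members $0,\dots,q$, where $q\ge1$, and an \emph{opponent}. Member $h$ has a finite set $A_h$ of at least two actions, and we put $A=A_0\times\dots\times A_q$. The opponent has a finite set $B$ of actions and a payoff function $g\colon A\times B\to[0,1]$, which we extend to distributions by taking expectations. The \emph{minmax} and the \emph{correlated minmax} are
\[
v=\min_{x_0,\dots,x_q}\ \max_{b\in B}\ g(x_0\times\dots\times x_q,b),
\qquad
w=\min_{Q}\ \max_{b\in B}\ g(Q,b),
\]
where $x_h$ ranges over the distributions on $A_h$ and $Q$ over those on $A$. A profile $(x_0,\dots,x_q)$ that attains $v$ is \emph{optimal}. We say that $G$ has a \emph{correlation gap} if $w<v$.

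\paragraph{Automata and Lassos.}
An automaton for a player consists of a finite set of states, an initial state, a labeling of the states with actions of this player, and a transition function that reads the actions of all other players. A \emph{lasso} is a word of the form $u\cdot z^\omega$. When all players use automata, the play is a lasso, and so the long-run average of $g$ exists.

\paragraph{Individually Rational Levels.}
Each member $h$ draws an automaton with at most $m_h$ states from a distribution $\sigma_h$, independently of the others. The opponent knows the distributions but not the outcomes, and chooses an automaton with at most $M$ states. Its \emph{individually rational level} is
\[
V(m_0,\dots,m_q;M)=\min_{\sigma_0,\dots,\sigma_q}\ \max_{\text{opponent}}\ \Ex[\text{long-run average of }g].
\]
The level does not increase when some $m_h$ grows.

\paragraph{Entropy.}
Entropy $H$ and mutual information $I$ are measured in nats~\cite{CT06}. Besides the chain rule, we use two facts. First, if $U_1,\dots,U_r$ are independent, then $\sum_a I(U_a;W)\le I(U_1,\dots,U_r;W)$. Second, by Pinsker's inequality, two distributions of relative entropy $d$ have total variation distance at most $\sqrt{d/2}$. In particular, if the joint law of $(U,W)$ is replaced by the product of its marginals, then the expectation of a function with values in $[0,c]$ changes by at most $c\sqrt{I(U;W)/2}$.

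\section{Synthesis of Lasso Punishments}

This section first reduces the design of a punishment to the design of a single finite stretch of play with private randomness. It then constructs such a stretch for every game with a correlation gap.

\subsection{Lasso punishments}

An automaton cannot toss coins during the play, but it can repeat a random loop. The next lemma says that a device with few states cannot profit from the repetition.

\begin{lemma}\label{lem:lasso}
Let $Z$ be a set of at most $N$ states and $\Xi$ a finite probability space. Consider a device that, in state $z$ and on input $\xi\in\Xi$, collects $f(z,\xi)\in[0,1]$ and moves to a state determined by $z$ and $\xi$. Assume $\Ex_\xi f(z,\xi)\le u$ for all $z$. If $\xi_1,\dots,\xi_P$ are drawn independently, then the expected long-run average collected on $(\xi_1\cdots\xi_P)^\omega$ is at most $u+\sqrt{\ln N/(2P)}$.
\end{lemma}
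\begin{proof}
Let $F(z)$ be the total collected in one pass through the loop from state $z$. For fixed $z$, the state in which $\xi_p$ is read is independent of $\xi_p$. Applying Hoeffding's lemma $P$ times gives $\Ex\, e^{\theta F(z)}\le e^{\theta Pu+P\theta^2/8}$ for all $\theta>0$. By Jensen's inequality,
\[
\theta\,\Ex\max_z F(z)\le\ln\sum_z\Ex\, e^{\theta F(z)}\le\ln N+\theta Pu+P\theta^2/8 .
\]
Optimizing $\theta$ gives $\Ex\max_zF(z)\le Pu+\sqrt{P\ln N/2}$. Every pass collects at most $\max_zF(z)$. \qed
\end{proof}

\begin{definition}[Epochs]
An \emph{epoch} of length $T$ and sizes $N_0,\dots,N_q$ gives each member $h$ a private \emph{seed} from a finite probability space and an automaton with $N_h$ states. The seeds are independent. The labeling and the transitions of the automaton may depend on the member's seed and on the stage number $t\le T$.

The epoch \emph{holds $M$ states to $u$} if every automaton of the opponent with at most $M$ states, started in any of its states, has expected average payoff at most $u$ over the $T$ stages.
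\end{definition}

\begin{lemma}\label{lem:epoch}
If an epoch of length $T$ and sizes $N_0,\dots,N_q$ holds $M$ states to $u$, then for all $P\ge1$,
\[
V(PTN_0,\dots,PTN_q;M)\le u+\sqrt{\ln M/(2P)} .
\]
\end{lemma}
\begin{proof}
Each member draws $P$ seeds and hardwires them. It plays one epoch with each seed, resetting its memory in between, and repeats this forever. This takes a counter modulo $PT$ and $N_h$ memory states. Apply Lemma~\ref{lem:lasso} to the opponent's automaton, with a tuple of seeds as input and the average payoff of one epoch as $f$. \qed
\end{proof}

An epoch of length $1$ in which the members sample an optimal profile yields Ben-Porath's bound
\begin{equation}\label{eq:bp}
V(m_0,\dots,m_q;M)\le v+\sqrt{\frac{\ln M}{2\min_h m_h}} .
\end{equation}

\medskip
\noindent{\bf Problem definition: Synthesis of concealed correlation.}

\noindent
Given a game with a correlation gap and bounds $m_0,\dots,m_q,M$, find independent distributions over automata that hold the opponent below $v$ by a margin that does not vanish as the bounds grow, or show that none exist.

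\subsection{Synthesis of concealed correlation}

Fix an optimal profile $(x_0,\dots,x_q)$. We say that member $h$ \emph{idles} if it plays independent samples of $x_h$ taken from its seed. While all members idle, the opponent earns at most $v$ per stage. We need a way to send long messages that gives away little more.

\begin{definition}[Signals]
A \emph{$k$-bit signal of length $R$} for member $h$ consists of a random word $z\in A_h^R$ and a function $\dec\colon A_h^R\to\{0,1\}^k$ such that
\begin{itemize}
\item[(1)] $\dec(z)$ is uniformly distributed, and
\item[(2)] if $h$ plays $z$ and the other members idle, then every strategy of the opponent earns at most $Rv+1$ in expectation over the $R$ stages.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:signal}
For every $k\ge1$, every member $h$ has a $k$-bit signal of length $2^k$. If $x_h$ is not pure, then $h$ has one of length $O(k)$, with a constant that depends only on $x_h$.
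\end{lemma}
\begin{proof}
Index $2^k$ stages by $\{0,1\}^k$, and fix distinct actions $a,a'\in A_h$. Let $\dec(z)$ be the bitwise sum of the indices at which $z$ has the letter $a$. Draw $z^\circ$ with independent letters of law $x_h$, and draw an independent uniform index $U$. Obtain $z$ from $z^\circ$ by changing the letter at $U$, to $a'$ if it is $a$, and to $a$ otherwise. Then $\dec(z)=\dec(z^\circ)\oplus U$ is uniform. Conditioned on $U$, the team's profile in every stage other than $U$ has the optimal law and is independent of the past. These stages give at most $v$ each, and stage $U$ gives at most $1$.

Now let $p=\max_a x_h(a)<1$, and choose $R=O(k)$ with $R\ge2$ and $R\,2^kp^R\le1$. Lay out the probabilities of the words under $x_h^{\otimes R}$ as consecutive subintervals of $[0,1)$. Let $\dec(z)$ consist of the first $k$ binary digits of the left end of the interval of $z$. Words of probability zero are decoded arbitrarily. Each value of $\dec$ then has a probability within $p^R<2^{-k}$ of $2^{-k}$. To generate $z$, draw a uniform value, and draw $z$ from $x_h^{\otimes R}$ conditioned on this value. The law of $z$ is within total variation distance $2^kp^R\le1/R$ of $x_h^{\otimes R}$. The total payoff lies in $[0,R]$, so (2) follows. \qed
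\end{proof}

The next theorem is our main result.

\begin{theorem}[Concealed Correlation]\label{thm:main}
For every game $G$ with a correlation gap there is a constant $C$ with the following property. For every $\gamma\ge1$ and all sufficiently large $M$, if $m_0\ge M^{1/\gamma}$ and $m_1,\dots,m_q\ge(\log M)^3$, then
\[
V(m_0,\dots,m_q;M)\le v-2^{-C\gamma}.
\]
If $G$ has an optimal profile in which none of $x_1,\dots,x_q$ is pure, then $2^{-C\gamma}$ can be replaced by $1/(C\gamma)$.
\end{theorem}

\paragraph{Idea \& Construction.}
We call member $0$ the \emph{listener} and the others the \emph{speakers}. The speakers publish many candidate keys, and the listener stores a few. Only after all candidates have passed does it reveal which ones it stored. Each stored key pays for enough correlated stages to outweigh the cost of the signals.

Let $\Delta=(v-w)/2$. Choose a distribution $Q$ on $A$ with dyadic probabilities such that $\max_b g(Q,b)\le v-\Delta$. Choose $\beta\ge1$ and a map $\psi\colon\{0,1\}^\beta\to A$ that sends the uniform distribution to $Q$. Put
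\[
J=\lceil (q+4)/\Delta\rceil,\qquad \kappa=J\beta,\qquad D=R'+J,
\]
where $R'=2^{(q-1)\kappa}$ if $q>1$, and $R'=0$ if $q=1$. These numbers depend only on $G$. A \emph{key} is a string of $\kappa$ bits. Let $r$ be the least power of two with $r\ge2\gamma q\kappa D^2$, and let
\[
n=\Big\lfloor\frac{\log M}{2\gamma q\kappa}\Big\rfloor .
\]
For each speaker $h$, fix an $r\kappa$-bit signal, of length $R_h$ say. For the listener, fix a $(\log r)$-bit signal of length $r$ and, if $q>1$, a $(q-1)\kappa$-bit signal of length $R'$.

The epoch has two phases of $n$ rounds each. Whenever one member sends a signal, the others idle. All signal words are drawn independently and in advance, as part of the sender's seed.

\smallskip\noindent\emph{Phase I, round $i$.} The speakers send one signal each, in turn. The message of speaker $h$ is read as $r$ keys $X^h_{i,1},\dots,X^h_{i,r}$. Write
\[
X_{i,a}=(X^1_{i,a},\dots,X^q_{i,a}),\qquad X_i=(X_{i,1},\dots,X_{i,r}).
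\]
The listener's seed contains a word of its $(\log r)$-bit signal, which is not yet played. Its message is an index $Y_i\in\{1,\dots,r\}$. The listener stores
\[
K_i=(K_i^1,\dots,K_i^q)=X_{i,Y_i}.
\]

\noindent\emph{Phase II, round $i$.}
\begin{itemize}
\item[(a)] The listener plays the word that encodes $Y_i$. Speaker $h$ can now read $K_i^h$ from its own seed.
\item[(b)] If $q>1$, the listener sends the \emph{pad} $(K_i^1\oplus K_i^h)_{h=2,\dots,q}$. For this purpose its seed contains, for each round and each possible pad, a word drawn from the signal's law conditioned on that message. All members now know $K_i^1$.
\item[(c)] The members cut $K_i^1$ into $J$ strings of $\beta$ bits and play their images under $\psi$ in $J$ stages.
\end{itemize}

The epoch has length $T=nL$, where $L=R_1+\dots+R_q+r+D$. Note that $L$ depends only on $G$ and $\gamma$.

\begin{proof}
We show that the epoch holds $M$ states to $v-1/L$. Fix an automaton of the opponent with at most $M$ states, and fix its state at the start of the epoch.

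Consider a signal in Phase~I or in a step~(a). Neither its word nor the simultaneous actions of the idling members have influenced any earlier action. They are therefore independent of the opponent's state at the start of the signal. By the definition of a signal, the $q+1$ such signals with index $i$ give the opponent at most $v$ per stage, plus $q+1$ in total.

It remains to bound steps (b) and (c). Let $S$ be the opponent's state at the end of Phase~I, and let $X=(X_1,\dots,X_n)$. Let $E$ consist of all words that were drawn for Phase~II: the listener's signal words, including those for all possible pads, and the actions for idling. No action in Phase~I depends on $E$, so $E$ is independent of $(X,S)$. Put
\[
W_i=(S,X_1,\dots,X_{i-1},E).
\]
The opponent's total payoff in steps (b) and (c) of round $i$ is a function of $(K_i,W_i)$ with values in $[0,D]$.

Suppose first that the uniform variable $K_i$ were independent of $W_i$. Then the pad and $K_i^1$ would be uniform and independent of each other and of $W_i$. The opponent's state at the start of step~(b) is a function of $W_i$ that does not involve the words drawn for this step. Hence step~(b) would be a signal independent of this state. In step~(c), each profile would have law $Q$ and be independent of the opponent's action in that stage. The expected total of both steps would be at most $Dv+1-J\Delta$.

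We now bound the actual dependence. The index $Y_i$ is a uniform function of $E$, and $E$ is independent of $(X,S)$. So $K_i$ is independent of $E$. Writing $X_{<i}=(X_1,\dots,X_{i-1})$, we get
\begin{align*}
I(K_i;W_i)&=I(K_i;S,X_{<i}\mid E)=\frac1r\sum_{a=1}^r I(X_{i,a};S,X_{<i})\\
&\le\frac1r\,I(X_i;S,X_{<i})=\frac1r\,I(X_i;S\mid X_{<i}),
\end{align*}
where the second line uses that all $X_{i,a}$ are independent. By the chain rule,
\[
\sum_{i=1}^n I(K_i;W_i)\le\frac{I(X;S)}{r}\le\frac{\ln M}{r}.
\]
For large $M$ we have $n\ge\ln M/(4\gamma q\kappa)$. By Pinsker's inequality and concavity, the dependence increases the expected payoff per round, on average over $i$, by at most
\[
D\sqrt{\frac{\ln M}{2nr}}\le D\sqrt{\frac{2\gamma q\kappa}{r}}\le1 .
\]
Altogether, the expected total payoff of the epoch is at most
\[
n\big(Lv+(q+1)+1-J\Delta+1\big)\le n(Lv-1),
\]
as claimed.

Next we count states. Given its seed and the stage number, a member only needs to remember the team's actions in the current round. This takes a number of states that depends only on $G$ and $\gamma$. The listener also stores $nq\kappa\le(\log M)/(2\gamma)$ bits of keys. Apply Lemma~\ref{lem:epoch} with $P=\lceil(\log M)^{3/2}\rceil$. Since $T=O(\log M)$, a speaker uses $O((\log M)^{5/2})$ states, and the listener uses $O(M^{1/(2\gamma)}(\log M)^{5/2})$ states. For large $M$ these numbers are within the given bounds, and the error term of Lemma~\ref{lem:epoch} is at most $1/(2L)$. Thus $V\le v-1/(2L)$.

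Finally, $r=O(\gamma)$. By Lemma~\ref{lem:signal} we can take $R_h=2^{r\kappa}$, which gives $L=2^{O(\gamma)}$. If none of $x_1,\dots,x_q$ is pure, we can take $R_h=O(r\kappa)$, which gives $L=O(\gamma)$. \qed
\end{proof}

\section{Synthesis of Bounded Defenses}

The listener in Theorem~\ref{thm:main} needs polynomially many states in $M$. The following bound, which is due in substance to Bavly and Peretz~\cite{BP19}, shows that this cannot be avoided.

\begin{theorem}\label{thm:defense}
Let $\mu=\sum_h\ln m_h$ and $\ell=\lfloor\log M/\log(2|A|)\rfloor$. If $\ell\ge1$, then
\[
V(m_0,\dots,m_q;M)\ge v-\sqrt{2\mu/\ell}.
\]
\end{theorem}

\paragraph{Construction.}
Fix $\sigma_0,\dots,\sigma_q$. A \emph{plan} is a strategy of the opponent for $\ell$ stages, that is, a map from the words over $A$ of length less than $\ell$ to $B$. The opponent draws $\ell$ plans independently from a distribution $\nu$, chosen below, and executes them cyclically. It uses at most $\ell|A|^\ell\le(2|A|)^\ell\le M$ states.

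\begin{proof}
For a tuple $\alpha$ of team automata, a tuple $s$ of their states, and a plan $\pi$, let $f(\alpha,s,\pi)$ be the opponent's average payoff over $\ell$ stages. Put $\delta=\sqrt{\mu/(2\ell)}$.

First, let $(\alpha,s)$ have any joint law under which $\alpha$ has law $\sigma_0\times\dots\times\sigma_q$. We claim that $\Ex f\ge v-\delta$ for some plan. Let $a_t$ be the team's profile in stage $t$, and let $\eta_t=a_1\cdots a_{t-1}$. Define the plan stage by stage, as a best reply to the conditional law of $a_t$ given $\eta_t$.

For a tuple $U=(U_0,\dots,U_q)$ of random variables, put
\[
\Gamma(U\mid\eta)=\sum_hH(U_h\mid\eta)-H(U\mid\eta)\ge0 .
\]
This is the expected relative entropy between the conditional law of $U$ and the product of its marginals. Take $U_h=(\alpha_h,s_h)$. We have $H(U_h)\le H(\alpha_h)+\ln m_h$ and $H(U)\ge\sum_hH(\alpha_h)$, so $\Gamma(U\mid\eta_1)\le\mu$. The action $a_{t,h}$ of member $h$ is a function of $U_h$ and $\eta_t$. Hence
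\begin{align*}
H(U_h\mid\eta_t)&\ge H(a_{t,h}\mid\eta_t)+H(U_h\mid\eta_{t+1}),\\
H(U\mid\eta_t)&=H(a_t\mid\eta_t)+H(U\mid\eta_{t+1}).
\end{align*}
It follows that $\Gamma(U\mid\eta_t)\ge\Gamma(a_t\mid\eta_t)+\Gamma(U\mid\eta_{t+1})$, and thus $\sum_{t\le\ell}\Gamma(a_t\mid\eta_t)\le\mu$. Against a product law, a best reply earns at least $v$. Pinsker's inequality and concavity give the claim.

Now consider the finite zero-sum game in which one side picks a plan $\pi$, the other picks a function $\alpha\mapsto s(\alpha)$, and the payoff is $\Ex_\alpha f(\alpha,s(\alpha),\pi)$. By the claim and the minimax theorem, there is a distribution $\nu$ on plans with
\[
\Ex_\alpha\min_s\Ex_{\pi\sim\nu}f(\alpha,s,\pi)\ge v-\delta .
\]
For fixed $\alpha$, apply Lemma~\ref{lem:lasso} to the at most $e^\mu$ tuples of team states, with plans as inputs, with $1-f$ as the collected value, and with $P=\ell$. The repetition costs the opponent at most another $\delta$. Averaging over $\alpha$ and fixing the best draw of the plans gives an automaton that earns at least $v-2\delta$. \qed
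\end{proof}

The two theorems together tell us exactly when the minmax is the correct punishment level.

\begin{theorem}[Characterization]\label{thm:iff}
Let $G$ have a correlation gap. Consider a sequence of bounds $(m_0,\dots,m_q;M)$ with $M\to\infty$ and $\min_hm_h\ge(\log M)^3$. Then
\[
V(m_0,\dots,m_q;M)\to v
\quad\text{if and only if}\quad
\frac{\log M}{\log\max_hm_h}\to\infty .
\]
\end{theorem}
\begin{proof}
If the ratio tends to infinity, then $\mu/\ell\to0$. Theorem~\ref{thm:defense} and~\eqref{eq:bp} give $V\to v$. Otherwise there are $\gamma\ge1$ and a subsequence along which the ratio is at most $\gamma$ and the same member has the largest bound. Make this member the listener. By Theorem~\ref{thm:main}, $V$ eventually stays below $v$ by a fixed margin along the subsequence. \qed
\end{proof}

\begin{corollary}
Let $G$ have a correlation gap, and give every team member the payoff $-g$. There is an $\epsilon>0$ such that, for all large $m$, the repeated game in which all players use automata with at most $m$ states has a mixed Nash equilibrium that gives the opponent at most $v-\epsilon$.
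\end{corollary}
\begin{proof}
Von Stengel and Koller~\cite{vSK97} proved the following for finite games in which all team members have the negative of the opponent's payoff. Every profile of independent mixed team strategies that minimizes the opponent's best-reply payoff is part of a Nash equilibrium. In the game of choosing automata, this equilibrium gives the opponent $V(m,\dots,m;m)$. Apply Theorem~\ref{thm:main} with $\gamma=1$. \qed
\end{proof}

With unrestricted strategies, no equilibrium gives a player less than its minmax. Automata of equal size thus create equilibrium payoffs that the unrestricted repeated game does not have.

\section{Synthesis of Approximate Correlation}

So far, the team has played a few stages with almost perfect correlation. In some games it does better with a weak correlation in many stages. Consider the game $G_\pm$ with one listener, one speaker, actions $a_0,a_1,b\in\{-1,1\}$, and
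\[
g=\tfrac12+\tfrac14\,a_0(b-a_1).
\]
The team wants the listener to agree with the speaker but not with the opponent. If $a_0$ and $a_1$ are independent with means $y_0$ and $y_1$, a best reply earns $\frac12+\frac14(|y_0|-y_0y_1)$. So $v=1/2$. The next theorem shows that the square root in Theorem~\ref{thm:defense} is optimal.

\begin{theorem}\label{thm:rate}
In $G_\pm$, for every $\gamma\ge1$ and all sufficiently large $m$,
\[
\frac{1}{200\sqrt\gamma}\ \le\ v-V(m,m;\lfloor m^\gamma\rfloor)\ \le\ \frac{3}{\sqrt\gamma}.
\]
\end{theorem}

\paragraph{Construction.}
The speaker plays a random word twice. The listener stores a secret approximation of this word, with one bit per block.

Let $M=\lfloor m^\gamma\rfloor$ and $n=\lfloor(\log M)/(2\gamma)\rfloor$. Let $r$ be the least odd integer with $r\ge32\gamma$. The speaker's seed is a uniform word $z\in\{-1,1\}^{nr}$. The listener's seed consists of two independent uniform words $e,e'$ of the same length. The positions are divided into $n$ blocks of length $r$.

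In Phase~I the speaker plays $z$ and the listener plays $e'$. For each block $i$, the listener computes and stores the sign $c_i$ of the sum of $z_te_t$ over the block. In Phase~II the speaker plays $z$ again, and the listener plays $c_ie_t$ at position $t$ of block $i$.

\begin{proof}
The upper bound on $v-V$ is Theorem~\ref{thm:defense}, since $2\mu/\ell$ tends to $4\ln8/\gamma<9/\gamma$.

For the lower bound, fix an opponent and its initial state. In Phase~I the listener's action is uniform and independent of the other two actions, so the expected payoff is $1/2$.

Let $u_t=c_ie_tz_t$ be the product of the team's actions at position $t$ of Phase~II. The word $(e_tz_t)_t$ is uniform and independent of $(z,e')$. Hence $u$ is independent of $(z,e')$, its blocks are independent, and each block is uniform among the sign vectors with positive sum. If $\Sigma$ is a sum of $r$ independent uniform signs, H\"older's inequality gives
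\[
\rho:=\Ex u_t=\frac{\Ex|\Sigma|}{r}\ge\frac{(\Ex\Sigma^2)^{3/2}}{r(\Ex\Sigma^4)^{1/2}}\ge\frac1{\sqrt{3r}} .
\]
Changing $u_t$ from $-1$ to $1$ keeps the sum of a block positive. Therefore $\Ex[u_t\mid u_{<t}]\ge0$, and the expected absolute value of this conditional mean is $\rho$.

Let $S$ be the opponent's state after Phase~I. It is a function of $(z,e')$, so $u$ is independent of $(z,S)$. The opponent's action $b_t$ at position $t$ is a function of $(S,z_{<t},u_{<t})$, and the listener's action is $u_tz_t$. Thus
\[
\Ex[u_tz_tb_t]=\Ex\big[\,\Ex[u_t\mid u_{<t}]\cdot\Ex[z_t\mid S,z_{<t}]\cdot b_t\big]\le\rho\cdot\Ex\big|\Ex[z_t\mid S,z_{<t}]\big| .
\]
By Pinsker's inequality, the last expectation is at most $\sqrt{2I(z_t;S\mid z_{<t})}$. These informations sum to at most $\ln M$, and $nr\ge8\ln M$ for large $M$. So the average of $\Ex[u_tz_tb_t]$ over $t$ is at most $\rho/2$.

The expected average of $a_0(b-a_1)$ in Phase~II is therefore at most $-\rho/2$, and the epoch holds $M$ states to $1/2-\rho/16$. Since $r\le34\gamma$, we have $\rho/16\ge1/(162\sqrt\gamma)$. The epoch has length $2nr$. The speaker needs one state, and the listener needs at most $(2r+1)2^n\le(2r+1)\sqrt m$ states. Lemma~\ref{lem:epoch} with $P=\lceil(\log M)^{3/2}\rceil$ completes the proof. \qed
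\end{proof}

\section{Conclusion}

An automaton can contain a loop that a much larger automaton cannot remember. We have used this asymmetry to construct punishments whose correlation is concealed from the strongest player in the game. In every game with a correlation gap, and for punishers of at least polylogarithmic size, a player can defend its minmax exactly when its automaton is superpolynomially larger than each of theirs.

The value of the individually rational level in the polynomial range remains open. We have found its order in $\gamma$ for one game. For the meeting game of the introduction, our bounds place the guard's loss between constant multiples of $1/\gamma$ and $1/\sqrt\gamma$. It would also be interesting to know whether the exponentially small margin in Theorem~\ref{thm:main} can be improved when all optimal profiles are pure.

\end{document}
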